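\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Uniform interpretation in trees and linear orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Friedman and Stanley \cite{FS} gave Borel embeddings of graphs in trees and in linear orderings. For these particular embeddings, no fixed $L_{\omega_1\omega}$ formulas interpret the input structure in the output structure \cite{HTM}, \cite{KSV}. Knight, Soskova, and Vatev conjectured that the same is true of every Turing computable embedding of graphs in linear orderings. We prove the conjecture, for all Borel embeddings, and for trees as well as orderings. It holds already for connected graphs of degree at most $3$. We then find where uniform interpretation becomes possible. A class of bounded Scott rank is uniformly interpreted under some embedding in trees iff it is uniformly interpreted under the Friedman-Stanley embedding, iff it has the cocycle property of Hjorth and Kechris. A countable Borel equivalence relation $E$ is treeable iff every class whose isomorphism relation reduces to $E$ can be uniformly interpreted in linear orderings.

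\end{abstract}

\section{Introduction}

To show that one classification problem is at least as hard as another, we code the objects of the second in objects of the first. Friedman and Stanley \cite{FS} made this precise for countable structures. The best codings do more than preserve isomorphism types: there are formulas that locate the original object inside its code. Below, $Mod(L)$ is the space of $L$-structures on $\omega$, for a countable language $L$, and a \emph{class} is a Borel subset of $Mod(L)$ that is closed under isomorphism.

\begin{defn}

A \emph{Borel embedding} of $K$ in $K'$ is a Borel map $\Phi:K\rightarrow K'$ such that $\A\cong\B$ iff $\Phi(\A)\cong\Phi(\B)$. It has a \emph{uniform interpretation} if there is a single $L_{\omega_1\omega}$ interpretation $I$ with $I(\Phi(\A))\cong\A$ for all $\A\in K$. If there is such a $\Phi$, we say that $K$ is \emph{interpretable} in $K'$.

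\end{defn}

Graphs are interpretable in fields \cite{FS}, \cite{MPSS}. The embeddings of graphs in trees and in linear orderings are different. They pass through the tree of tuples $T_\A$. Knight, Soskova, and Vatev \cite{KSV}, and independently Harrison-Trainor and Montalb\'{a}n \cite{HTM}, showed that they have no uniform interpretation. Nevertheless, they preserve a great deal. Gonzalez and Knight \cite{GK} showed that $\A$ has a computable $\Pi_{\alpha+1}$ Scott sentence iff $T_\A$ does. They also showed that the trees coming from structures of Scott rank at most $\alpha$ form a Borel class.

This leaves the question of whether a better embedding exists. Any single graph is interpreted in some linear ordering by computable $\Sigma_3$ formulas \cite{KSV}, so the difficulty lies in choosing the ordering invariantly. It was conjectured in \cite{KSV} that no Turing computable embedding of graphs in linear orderings has a uniform interpretation. The closest result about all embeddings is due to Gao \cite{Gao}: the range of a Borel embedding of graphs in orderings or trees cannot have a Borel closure under isomorphism. See \cite{GHT} and \cite{HTK} for other proofs, and \cite{GHTM} for the opposite result on Boolean algebras. Gao's theorem does not settle the conjecture, since a uniform interpretation gives no evident Borel description of the range. In Section 2, we prove the conjecture in a strong form.

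\bigskip
\noindent
\textbf{Theorem A}. Let $\Phi$ be a Borel embedding of graphs in linear orderings, or in trees.
\begin{enumerate}
\item $\Phi$ has no uniform interpretation. This remains true if $\Phi$ is defined only on the connected graphs of degree at most $3$.
\item For every countable set of interpretations, there is a graph $G$ that is not interpreted in $\Phi(G)$ by any of them, with any finite tuple of parameters.
\end{enumerate}

\noindent
\textbf{Remark}: The arguments in \cite{HTM} and \cite{KSV} use structures of high complexity. The structures behind (1) have bounded Scott rank, and one Turing operator recovers each of them from any copy of its tree of tuples. What cannot be done is to choose isomorphisms between copies coherently.

\bigskip

For trees, and for the classes of bounded Scott rank considered in \cite{GK}, this is the only obstruction. Following Hjorth and Kechris \cite{HK}, we say that $K$ has the \emph{cocycle property} if there is a Borel function assigning to each isomorphic pair $\A,\B\in K$ an isomorphism $\iota_{\A,\B}:\A\rightarrow\B$, so that $\iota_{\B,\C}\circ\iota_{\A,\B} = \iota_{\A,\C}$. In Section 3, we prove the following. It shows that on these classes, no embedding in trees does better than that of Friedman and Stanley.

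\bigskip
\noindent
\textbf{Theorem B}. For a class $K$ of bounded Scott rank, the following are equivalent:
\begin{enumerate}
\item $K$ is interpretable in trees,
\item the embedding $\A\rightarrow T_\A$ has a uniform interpretation on $K$,
\item $K$ has the cocycle property.
\end{enumerate}
These imply that the Friedman-Stanley embedding in linear orderings has a uniform interpretation on $K$.

\bigskip

In Section 4, we find the exact point in the hierarchy of countable Borel equivalence relations at which interpretation in orderings starts to fail.

\bigskip
\noindent
\textbf{Theorem C}. For a countable Borel equivalence relation $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is treeable,
\item on every class whose isomorphism relation is Borel reducible to $E$, both Friedman-Stanley embeddings have uniform interpretations,
\item every such class is interpretable in linear orderings,
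\item every such class is interpretable in trees.
\end{enumerate}

We also show that linear orderings are not interpretable in trees. We do not obtain a criterion like Theorem B for interpreting an arbitrary class in orderings, or for classes of unbounded Scott rank.

The link between the cocycle property and treeability is due to Hjorth and Kechris \cite{HK}; see also \cite{JKL}. Hjorth and Kechris also relate the cocycle property to the existence of canonical models, an idea that lies behind Theorem B. The main new step here is that an interpretation in linear orderings yields a cocycle up to an abelian error, and that in a free group this error is harmless.

\subsection{Background}

We now fix definitions and list the results that we use. Functions are identified with their graphs. A \emph{tree} is a rooted tree, given by its predecessor function, with every node at a finite level. Trees may carry countably many unary predicates, called \emph{labels}. Our negative results allow labels on orderings too. We identify countably infinite universes with $\omega$ in the obvious ways.

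\subsubsection{Interpretations}

We use the notion from \cite{HTMM}, as in \cite{KSV}. An \emph{interpretation} $I$ is a countable family of $L_{\omega_1\omega}$ formulas. In a suitable structure $\M$, these define a set $D\subseteq\M^{<\omega}$, an equivalence relation on $D$, and relations on $D$ that respect it. The tuples in $D$ may have different lengths. We write $I(\M)$ for the quotient structure. An isomorphism $f:\M\rightarrow\N$ induces an isomorphism $I(f):I(\M)\rightarrow I(\N)$, and $I(f'f) = I(f')I(f)$. Interpretations can be composed.

\subsubsection{The Friedman-Stanley embeddings}

The \emph{label} of a tuple $\bar{a}$ of length $n$ records $n$ and the atomic type of $\bar{a}$ in the first $n$ symbols of the language. In the tree $T_\A$, the root represents the empty tuple. A node that represents $\bar{a}$ carries the label of $\bar{a}$, and for each $a$ not in $\bar{a}$, it has infinitely many successors that represent $(\bar{a},a)$.

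For the ordering, partition $\mathbb{Q}$ into dense sets $Q_*,Q_0,Q_1,\ldots$. Order lexicographically the sequences $(q_1,\ldots,q_n,r)$ such that $r\in Q_*$ and $q_i\in Q_{a_i}$, where $a_1,\ldots,a_n$ are distinct. We call $n$ the \emph{level} of the sequence. This ordering is dense. We obtain $L_\A$ by replacing each sequence by a finite block whose size codes the label of $\bar{a}$. The elements of the block \emph{represent} $\bar{a}$. Two sequences of level at least $n$ have the same first $n$ terms iff no sequence of level less than $n$ lies between them. So, from $L_\A$ we can define the labeled tree of the sequences $(q_1,\ldots,q_n)$, which is a copy of $T_\A$.

Both maps are Borel embeddings. The usual back-and-forth argument \cite{FS} gives the following.

\begin{lem}
\label{FSlemma}

Let $\Phi$ be either of the two embeddings. If an isomorphism from $\Phi(\A)$ to $\Phi(\B)$ takes an element representing $\bar{a}$ to one representing $\bar{b}$, then $(\A,\bar{a})\cong(\B,\bar{b})$.

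\end{lem}

\subsubsection{Descriptive set theory}

We use standard facts from \cite{Kechris}, including Jankov-von Neumann uniformization, and the fact that the quantifier ``for comeager many'' preserves both Borel and analytic sets. We also use the following.

\begin{thm} [First Reflection Theorem {\cite[\S 35]{Kechris}}]
\label{reflection}

Let $P$ be a property of subsets of a standard Borel space such that for every analytic family $(B_z)$, the set $\{z : P(B_z)\}$ is co-analytic. Then every analytic set with property $P$ is contained in a Borel set with property $P$.

\end{thm}

\begin{thm} [see \cite{BK}, \cite{KechrisCBER}]
\label{classes}\

\begin{enumerate}
\item Two disjoint analytic sets of structures $(\M,\bar{c})$, each closed under isomorphism, are separated by an $L_{\omega_1\omega}$ formula.
\item Isomorphism on a class $K$ is Borel iff the Scott ranks in $K$ are bounded below $\omega_1$. In this case, some Borel function chooses an isomorphism for each isomorphic pair in $K$.
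\item If isomorphism on $K$ is Borel reducible to a countable Borel equivalence relation, then some Borel subset of $K$ meets each isomorphism class in a non-empty countable set.
\end{enumerate}

\end{thm}

\subsubsection{Treeable equivalence relations}

A Borel equivalence relation is \emph{countable} if its classes are countable. It is \emph{treeable} if, in addition, its classes are the components of an acyclic Borel graph. Every countable Borel equivalence relation is the orbit relation of a Borel action of a countable group \cite{FM}, hence of a countable free group.

\begin{thm} [see \cite{JKL}]
\label{treeable}

The orbit relation of a free Borel action of a countable free group is treeable. So is that of any Borel action of $\mathbb{Z}$. A countable Borel equivalence relation that is Borel reducible to a treeable one is treeable.

\end{thm}

\begin{thm}
\label{Kazhdan}

Let $\Lambda$ be a countably infinite group with property (T), acting ergodically on a standard probability space and preserving the measure.
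\begin{enumerate}
\item If the action is free almost everywhere, then the orbit relation is not treeable on any conull Borel set \cite{AS}.
\item Every measurable cocycle $c(\lambda,x)$ with values in $\mathbb{Z}$ has the form $b(\lambda x) - b(x)$ almost everywhere, for some measurable $\mathbb{Z}$-valued $b$ \cite[Theorem 9.1.1]{Zimmer}.
\end{enumerate}

\end{thm}

\section{Failure of uniform interpretation}

In this section, we prove Theorem A. The structures that we cannot interpret are labeled Cayley graphs of free groups.

\begin{defn}

Let $F$ be a non-trivial countable free group, with a Borel action on a Borel set $X\subseteq 2^\omega$. For $x\in X$, the structure $\A_x$ has universe $F$. It has the function $g\mapsto sg$ for each free generator $s$, and unary predicates $U_m$, where $U_m(g)$ holds iff $(gx)(m) = 1$.

\end{defn}

In any copy of $\A_x$, the functions give a free transitive action of $F$. The predicates give each element $a$ a \emph{color} $\ell(a)\in X$, and $\ell(ha) = h\ell(a)$. Let $E$ be the orbit relation on $X$. Then $\A_x\cong\A_y$ iff $xEy$; if $y = hx$, the map $g\mapsto gh^{-1}$ is an isomorphism.

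\bigskip
\noindent
\textbf{Technical Theorem}. Let $x\mapsto\M_x$ be a Borel map from $X$ to labeled orderings, or to trees, such that $xEy$ implies $\M_x\cong\M_y$. If one interpretation $I$ satisfies $I(\M_x)\cong\A_x$ for all $x\in X$, then $E$ is treeable.

\bigskip

We first derive part (1) of Theorem A. Let $\Gamma = SL_3(\mathbb{Z})$, which has property (T). Let $F$ be a free group on generators $s_1,\ldots,s_k$ that maps onto $\Gamma$. It acts through $\Gamma$, by the shift, on $X = 2^\Gamma$, which we identify with $2^\omega$. Let $\mu$ be the uniform product measure. By Theorem \ref{Kazhdan}, $E$ is not treeable on any $\mu$-conull Borel set.

For $n\in\omega$, we code $\A_x$ in a graph $G^n_x$. For each $g\in F$, we take
\begin{enumerate}
\item a ray $v_{g,0},v_{g,1},\ldots$, with a cycle of length $n+3$ attached at $v_{g,0}$,
\item for $1\leq i\leq k$, a new vertex adjacent to $v_{g,2i-1}$, to $v_{s_ig,2i}$, and to a new leaf,
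\item a leaf attached to $v_{g,2k+2+m}$, for each $m$ such that $U_m(g)$ holds.
\end{enumerate}
This graph is connected, of degree at most $3$, and $xEy$ implies $G^n_x\cong G^n_y$. Since $F$ is free, the only cycles are those in (1). Thus, the $v_{g,0}$ are the vertices of degree $3$ that lie on a cycle of length $n+3$. From $v_{g,0}$, we can follow the ray, using the leaves to recognize the vertices added in (2) and (3). So, $\A_x$ is uniformly interpreted in $G^n_x$.

\begin{proof} [Proof of Theorem A (1), assuming the Technical Theorem]

If $\Phi$ had a uniform interpretation, then the Technical Theorem would apply to $\M_x = \Phi(G^0_x)$, and $E$ would be treeable.
\end{proof}

\noindent
\textbf{Remark}: In a copy of $T_{\A_x}$, the labels on the extensions of a node at level $1$ give the color $y$ of the element that the node represents. From $y$, we compute the copy $\A_y$ of $\A_x$. This is the effective recovery mentioned in the introduction.

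\subsection{Outline for the proof of the Technical Theorem}

Through $I$, each isomorphism from $\M_x$ to $\M_y$ determines an element of $F$ that takes $x$ to $y$. If this element depended only on $x$ and $y$, we would have a cocycle into a free group, and $E$ would be treeable. The ambiguity is a countable quotient of $\Aut(\M_x)$. We show that this quotient is abelian, hence cyclic. Where it is trivial, we have our cocycle. Where it is not, it confines the relevant group elements to a cyclic normalizer.

\subsection{Automorphisms of orderings and trees}

A homomorphism from $\Aut(\M)$ to a discrete group is \emph{continuous} if its kernel contains the pointwise stabilizer of some finite set. The proof of the next lemma uses methods from the theory of ordered permutation groups; see \cite{Glass}.

\begin{lem}
\label{orderings}

Let $\M$ be a labeled ordering. Every continuous homomorphism from $\Aut(\M)$ to a discrete group has abelian image.

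\end{lem}

\begin{proof}

Let $N$ be the kernel, and let $S$ be a finite set whose pointwise stabilizer lies in $N$. An \emph{orbital} is the convex hull of an orbit of $\Aut(\M)$. The orbitals partition $\M$, and each orbit is cofinal and coinitial in its orbital. If we restrict an automorphism to a union of orbitals, and extend by the identity, we get an automorphism.

For an orbital $J$, let $H_J$ be the group of automorphisms that fix every point outside $J$. Every automorphism is the product of one that fixes $S$ pointwise and elements of the finitely many $H_J$ such that $J$ meets $S$. These groups commute with each other. So, it is enough to fix an orbital $J$ that meets $S$ and has more than one point, and show that $H = H_J$ has abelian image.

A \emph{cut} is a non-empty proper initial segment of $J$. Let $N_0$ be the subgroup of $H$ generated by the elements that fix some cut setwise. It is normal in $H$.

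\medskip
\noindent
\textbf{$N_0$ is contained in $N$}. If $h$ fixes the cut $C$, then $h = h_1h_2$, where $h_1\in H$ moves only points of $C$ and $h_2\in H$ moves only points of $J\setminus C$. Orbits are coinitial in $J$, so some $g\in H$ moves $C$ below $S\cap J$. Then $gh_1g^{-1}$ fixes $S$ pointwise, and so $h_1\in N$. Symmetrically, $h_2\in N$.

\medskip
\noindent
\textbf{$H/N_0$ is an ordered group}. Take $h\in H\setminus N_0$. Since $h$ fixes no cut, each set $\{h^mx : m\in\mathbb{Z}\}$, for $x\in J$, is cofinal and coinitial in $J$. It follows that $h$ moves every point of $J$ up, or it moves every point down. We call $h$ \emph{positive} or \emph{negative} accordingly. A positive element strictly enlarges every cut, and a negative element strictly shrinks every cut. If $h$ is positive and $u\in H$ fixes the cut $C$, then $huC = hC\supsetneq C$, so $hu$ is positive. Hence, each non-trivial coset of $N_0$ consists entirely of positive elements or entirely of negative ones.

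The set of positive cosets is closed under conjugation, and it contains exactly one of each non-trivial coset and its inverse. If $h$ and $h'$ are positive, then $hh'\notin N_0$, since otherwise $h'$ would lie in the negative coset $h^{-1}N_0$. So, $hh'$ is positive. Thus, the positive cosets define a bi-invariant linear ordering of $H/N_0$.

\medskip
\noindent
\textbf{The ordering is Archimedean}. Let $h$ be positive, and take $g\in H$ and $x\in J$. For some $m>0$, we have $h^mx > gx$. Then $g^{-1}h^m$ is not negative, so $gN_0\leq h^mN_0$.

\medskip

By H\"{o}lder's theorem, Archimedean ordered groups are abelian. Since $N_0\subseteq N$, the image of $H$ is abelian.
\end{proof}

\begin{lem}
\label{trees}

Let $T$ be a tree. Every continuous homomorphism from $\Aut(T)$ to a torsion-free discrete group is trivial.

\end{lem}

\begin{proof}

The kernel contains all involutions, and it contains the pointwise stabilizer of some finite subtree $S$. Suppose that $g$ fixes pointwise a subtree $S_0\subseteq S$, and moves a node $t\in S$ whose predecessor is in $S_0$. The cones above $t$ and $gt$ are disjoint from each other and from $S_0$. Let $u$ be the involution that agrees with $g$ on the first cone, with $g^{-1}$ on the second, and with the identity elsewhere. Then $ug$ fixes $S_0\cup\{t\}$ pointwise. Starting from the root and repeating this, we multiply any automorphism by involutions until it fixes $S$ pointwise.
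\end{proof}

\subsection{Completing the proof of the Technical Theorem}

For each $x$, the structure $I(\M_x)$ has an element of color $x$. Let $p_x$ be the one given by the first suitable tuple from $\M_x$. This choice is Borel. For an isomorphism $f:\M_x\rightarrow\M_y$, let $\rho(f)$ be the unique element of $F$ such that
\[\rho(f)\cdot I(f)(p_x) = p_y.\]
Comparing colors, we get $\rho(f)x = y$. Since the maps $I(f)$ commute with the action of $F$, we have $\rho(f'f) = \rho(f')\rho(f)$. On $\Aut(\M_x)$, the map $\rho$ is a homomorphism whose kernel contains the stabilizer of the tuple giving $p_x$. By Lemmas \ref{orderings} and \ref{trees}, its image is abelian.

We say that $Q\subseteq X\times F$ is a \emph{groupoid} if it contains all pairs $(x,1)$, it contains $(hx,h^{-1})$ whenever it contains $(x,h)$, and it contains $(x,h'h)$ whenever it contains $(x,h)$ and $(hx,h')$. Its \emph{group at $x$} is $\{h : (x,h)\in Q\ \&\ hx = x\}$.

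\begin{lem}
\label{groupoid}

There is a Borel groupoid $Q$ whose groups are all cyclic, possibly trivial, such that whenever $xEy$, there is some $(x,h)\in Q$ with $hx = y$.

\end{lem}

\begin{proof}

Let $R$ be the set of pairs $(x,\rho(f))$, where $f$ is an isomorphism from $\M_x$ to some $\M_y$. This is an analytic groupoid with abelian groups, and it connects any two $E$-equivalent points.

For $B\subseteq X\times F$, let $\langle B\rangle$ be the groupoid generated by $B$. Membership in $\langle B\rangle$ is a countable disjunction, over finite sequences from $F$, of finite conjunctions of statements of membership in $B$. So, $\langle B\rangle$ is Borel if $B$ is Borel, and it is uniformly analytic if $B$ is analytic. Therefore, Theorem \ref{reflection} applies to the property ``all groups of $\langle B\rangle$ are abelian.'' We get a Borel set $B\supseteq R$ with this property, and we let $Q = \langle B\rangle$. Abelian subgroups of a free group are cyclic.
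\end{proof}

Let $C_x$ be the group of $Q$ at $x$. If $(x,h)\in Q$, then $C_{hx} = hC_xh^{-1}$. For each of the countably many cyclic subgroups $C$ of $F$, let $X_C$ be the Borel set $\{x : C_x = C\}$.

\begin{lem}

For each $C$, the restriction of $E$ to $X_C$ is treeable.

\end{lem}

\begin{proof}

First, suppose that $C$ is non-trivial. Its normalizer $Z$ in the free group $F$ is infinite cyclic. If $x,y\in X_C$ and $xEy$, take $(x,h)\in Q$ with $hx = y$. Then $hCh^{-1} = C$, so $h\in Z$. Thus, on $X_C$, the relation $E$ agrees with the orbit relation of $Z$, and Theorem \ref{treeable} applies.

Now, suppose that $C$ is trivial. For $E$-equivalent $x,y\in X_C$, there is exactly one $h$ with $(x,h)\in Q$ and $hx = y$. Call it $c(x,y)$. The function $c$ is Borel, and $c(y,z)c(x,y) = c(x,z)$. Define an equivalence relation on $X_C\times F$ by
\[(x,g)\approx(y,g')\iff xEy\ \&\ g = g'c(x,y).\]
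The point $gx$ is constant on each $\approx$-class, so a class has at most one member with a given second coordinate. Choosing the member whose second coordinate comes first in a fixed list of $F$, we get a Borel selector. Hence, the quotient is a standard Borel space. The group $F$ acts on it by $h[x,g] = [x,hg]$. The action is free, since $c(x,x) = 1$. The map $x\mapsto[x,1]$ reduces $E$ on $X_C$ to the orbit relation of this action. Again, Theorem \ref{treeable} applies.
\end{proof}

The $E$-saturation of $X_C$ is Borel, and on it, $E$ reduces to its restriction to $X_C$. So, $X$ is a countable union of invariant Borel sets on which $E$ is treeable. Making these sets disjoint and combining the graphs, we see that $E$ is treeable. This proves the Technical Theorem.

\bigskip
\noindent
\textbf{Remark}: All that we used about $\M_x$ is that continuous homomorphisms from $\Aut(\M_x)$ to free groups have abelian image. Thus, any class in which graphs are interpretable contains a structure whose automorphism group maps continuously onto a non-abelian free group.

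\subsection{Parameters and countably many interpretations}

One parameter is enough to interpret $\A_x$ in $T_{\A_x}$. To defeat parameters, we use infinitely many components, and we find one that the parameters do not affect.

\begin{proof} [Proof of Theorem A (2)]

Let $F$, $X = 2^\Gamma$, and $\mu$ be as in the proof of part (1). For $\bar{x}\in X^\omega$, let $G_{\bar{x}}$ be the disjoint union of the graphs $G^n_{x_n}$, and let $\M_{\bar{x}} = \Phi(G_{\bar{x}})$. The Polish group $F^\omega$ acts on $X^\omega$, preserving the isomorphism types of $G_{\bar{x}}$ and $\M_{\bar{x}}$. Let $V_n$ be the open subgroup of those $h$ such that $h_i = 1$ for $i<n$.

Suppose that $\mathcal{I}$ is a countable set of interpretations, and that each $G_{\bar{x}}$ is interpreted in some $(\M_{\bar{x}},\bar{c})$ by some member of $\mathcal{I}$. Fix $I\in\mathcal{I}$, $\bar{d}\in\omega^{<\omega}$, and $n\in\omega$. We say that $h\in V_n$ is a \emph{witness} for $\bar{y}\in X^\omega$ if
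\begin{enumerate}
\item $I(\M_{h\bar{y}},\bar{d})\cong G_{\bar{y}}$, and
\item $(\M_{h'\bar{y}},\bar{d})\cong(\M_{h\bar{y}},\bar{d})$ for comeager many $h'\in V_n$.
\end{enumerate}
This relation is analytic. Let $Y(I,\bar{d},n)$ be the set of $\bar{y}$ that have a witness. It is analytic and $V_n$-invariant. By (2), the isomorphism type of $(\M_{h\bar{y}},\bar{d})$, for a witness $h$, depends only on the $V_n$-orbit of $\bar{y}$.

Take any $\bar{x}$, with suitable $I$ and $\bar{c}$. As $\bar{d}$ varies, the analytic sets
\[\{h\in F^\omega : (\M_{h\bar{x}},\bar{d})\cong(\M_{\bar{x}},\bar{c})\}\]
cover $F^\omega$. One of them is comeager in some coset $V_nh_0$, where we may take $h_0$ to have finite support. Then $h_0\bar{x}\in Y(I,\bar{d},n)$. Thus, countably many translates of the sets $Y(I,\bar{d},n)$ cover $X^\omega$, and so some $Y = Y(I,\bar{d},n)$ has positive $\mu^\omega$-measure.

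By Fubini's theorem, we can fix all coordinates except the $n^{th}$ so that, writing $\bar{y}(x)$ for the sequence with $x$ in that place, the set $\{x : \bar{y}(x)\in Y\}$ has positive measure. This set is $F$-invariant, so it is conull. By Jankov-von Neumann uniformization, there is a measurable choice of a witness $h(x)$ for $\bar{y}(x)$. It is Borel on some invariant conull Borel set $X'$. For $x\in X'$, let
\[\N_x = (\M_{h(x)\bar{y}(x)},\bar{d}),\]
regarding the parameters as labels. If $xEx'$, then $\N_x\cong\N_{x'}$. Moreover, $I(\N_x)\cong G_{\bar{y}(x)}$. In this graph, $G^n_x$ is the only component with a cycle of length $n+3$, so $\A_x$ is uniformly interpreted in $\N_x$. By the Technical Theorem, $E$ is treeable on $X'$, a contradiction.
\end{proof}

\section{Describing the classes interpretable in trees}

In this section, we prove Theorem B. It is clear that (2) implies (1). We treat the other two implications separately, beginning with the easier one.

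\begin{prop}
\label{positive}

If $K$ has the cocycle property, then both Friedman-Stanley embeddings have uniform interpretations on $K$.

\end{prop}

\begin{proof}

Take $\A\in K$. For a bijection $g:\omega\rightarrow\A$, let $\A^g$ be the structure for which $g:\A^g\rightarrow\A$ is an isomorphism. For a tuple $\bar{a}$ of distinct elements, let $[\bar{a}]$ be the set of bijections that begin with $\bar{a}$. We say that $(\bar{a},n)$ \emph{names} $a$ in $\A$ if
\[\iota_{\A^g,\A}(n) = a\quad\mbox{for comeager many } g\in[\bar{a}].\]
This relation is Borel, and a pair names at most one element. Every $a$ has a name. Indeed, the Borel sets $\{g : \iota_{\A^g,\A}(n) = a\}$, for $n\in\omega$, cover the space of bijections, so one of them is comeager in some $[\bar{a}]$.

Suppose that $\pi:(\A,\bar{a})\rightarrow(\B,\bar{b})$ is an isomorphism. The map $g\mapsto\pi g$ is a homeomorphism from $[\bar{a}]$ to $[\bar{b}]$, and $\B^{\pi g} = \A^g$. Hence, $\iota_{\B^{\pi g},\B} = \iota_{\A,\B}\circ\iota_{\A^g,\A}$. Therefore,
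\[(\bar{a},n)\mbox{ names } a\mbox{ in }\A\iff(\bar{b},n)\mbox{ names }\iota_{\A,\B}(a)\mbox{ in }\B. \tag{$*$}\]
Note that the isomorphism $\iota_{\A,\B}$ on the right does not depend on $\bar{a}$, $\bar{b}$, or $\pi$.

Let $\Phi$ be either embedding. If $\sigma\in\Phi(\A)$ represents $\bar{a}$, we say that $(\sigma,n)$ names whatever $(\bar{a},n)$ names. Fix an atomic formula $R(x_1,\ldots,x_k)$ and numbers $n_1,\ldots,n_k$. Call $(\Phi(\A),\sigma_1,\ldots,\sigma_k)$ \emph{good} if the pairs $(\sigma_i,n_i)$ name elements $a_i$ with $\A\models R(a_1,\ldots,a_k)$, and \emph{bad} otherwise. By Lemma \ref{FSlemma} and $(*)$, no good structure is isomorphic to a bad one. The isomorphism closures of the good and the bad structures are analytic. By Theorem \ref{classes} (1), some $L_{\omega_1\omega}$ formula separates them.

We code $(\sigma,n)$ by the constant tuple $(\sigma,\ldots,\sigma)$ of length $n+1$. The formulas for $x_1 = x_1$ define the set of names. Those for $x_1 = x_2$ say when two names name the same element. The remaining formulas define the relations of $\A$. This is the desired interpretation.
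\end{proof}

The next proposition is the harder implication.

\begin{prop}
\label{necessary}

If $K$ has bounded Scott rank and is interpretable in trees, then $K$ has the cocycle property.

\end{prop}

The trees in the range of the embedding may have unbounded Scott rank. We shall replace each tree by a canonical one that the interpretation cannot distinguish from it. Harrison-Trainor and Kim \cite{HTK} showed that satisfiable sentences about trees have models of comparable Scott rank. We need a replacement that is also natural with respect to isomorphisms.

\subsection{Canonical trees}

We define Borel equivalence relations $\sim_\gamma$, for countable $\gamma$, on nodes from possibly different trees.

\begin{defn}\

\begin{enumerate}
\item $s\sim_0 t$ if $s$ and $t$ have the same labels,
\item $s\sim_{\gamma+1}t$ if $s\sim_\gamma t$, and $s$ and $t$ have the same number, finite or $\omega$, of successors in each $\sim_\gamma$-class,
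\item for limit $\gamma$, $s\sim_\gamma t$ if $s\sim_\delta t$ for all $\delta<\gamma$.
\end{enumerate}

\end{defn}

\begin{lem}
\label{EF}

Trees with $\sim_{\omega\cdot\beta}$-equivalent roots satisfy the same sentences of quantifier rank at most $\beta$.

\end{lem}

\begin{proof}

A \emph{$\gamma$-map} is an isomorphism between finite subtrees of the two trees that matches $\sim_\gamma$-equivalent nodes. Given a $(\gamma+1)$-map and a successor of a node in its domain or range, we can extend to a $\gamma$-map that includes this successor, by counting the successors in its $\sim_\gamma$-class. Hence, an $\omega\cdot(\delta+1)$-map extends to an $\omega\cdot\delta$-map that includes any given node. By induction, $\omega\cdot\beta$-maps preserve formulas of rank at most $\beta$.
\end{proof}

Fix a countable limit ordinal $\alpha$. For a tree $T$, let $S_T$ be the set of $\sim_\alpha$-classes of its nodes. For $t,u\in S_T$ and $\delta<\alpha$, let $n_\delta(t,u)$ be the number of successors of a node in $t$ that are $\sim_\delta$-equivalent to the nodes in $u$. This does not depend on the node chosen from $t$, since $\delta+1<\alpha$. Let
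\[m(t,u) = \min_{\delta<\alpha}n_\delta(t,u).\]

\begin{defn}

The tree $T^*$ consists of the sequences $(t_0,(t_1,i_1),\ldots,(t_n,i_n))$ such that $t_0$ is the class of the root of $T$, and for $1\leq j\leq n$, we have $t_j\in S_T$ and $i_j<m(t_{j-1},t_j)$. Such a sequence has \emph{type} $t_n$, and it carries the labels of the nodes in $t_n$.

\end{defn}

\begin{lem}
\label{canonical}

The roots of $T$ and $T^*$ are $\sim_\alpha$-equivalent.

\end{lem}

\begin{proof}

We show by induction on $\gamma\leq\alpha$ that for all $t\in S_T$, a node of $T^*$ of type $t$ is $\sim_\gamma$-equivalent to each $s\in t$. Only the successor step needs proof. Let $\gamma<\alpha$, let $U$ be a $\sim_\gamma$-class, and suppose that $s$ has $n$ successors in $U$. By the induction hypothesis, it is enough to show that
\[\sum_{u\subseteq U}m(t,u) = n,\]
where $u$ ranges over $S_T$. Let $k(u)$ be the number of successors of $s$ in $u$. Then $k(u)\leq m(t,u)$, and the numbers $k(u)$, for $u\subseteq U$, add up to $n$. This settles the case where $n$ is infinite.

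Suppose that $n$ is finite, and take $u\subseteq U$. Since $\alpha$ is a limit, there is $\delta$, with $\gamma\leq\delta<\alpha$, such that none of the $n$ successors is $\sim_\delta$-equivalent to the nodes in $u$ unless it lies in $u$. Then $n_\delta(t,u) = k(u)$, so $m(t,u) = k(u)$.
\end{proof}

If $T_1\cong T_2$, then matching $\sim_\alpha$-equivalent classes gives a bijection from $S_{T_1}$ to $S_{T_2}$. This induces an isomorphism $\kappa_{T_1,T_2}:T_1^*\rightarrow T_2^*$. No isomorphism from $T_1$ to $T_2$ is chosen here, so
\[\kappa_{T_2,T_3}\circ\kappa_{T_1,T_2} = \kappa_{T_1,T_3}.\]
If we represent each class by its first node, then $T\mapsto T^*$ and $\kappa$ are Borel.

\subsection{Completing the proof of Proposition \ref{necessary}}

Let $\Phi$ be an embedding of $K$ in trees, with uniform interpretation $I$. The members $\A$ of $K$ have Scott sentences $\varphi_\A$ of bounded quantifier rank. So, there is one countable $\beta\geq 1$ such that for all $\A\in K$, the statement ``$I$ defines a model of $\varphi_\A$'' is expressed by a sentence of rank at most $\beta$. Let $\alpha = \omega\cdot\beta$. By Lemmas \ref{EF} and \ref{canonical}, we have $I(\Phi(\A)^*)\cong\A$ for all $\A\in K$.

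By Theorem \ref{classes} (2), there is a Borel choice of isomorphisms $\theta_\A:\A\rightarrow I(\Phi(\A)^*)$. For $\A\cong\B$, let
\[\iota_{\A,\B} = \theta_\B^{-1}\circ I(\kappa_{\Phi(\A),\Phi(\B)})\circ\theta_\A.\]
These isomorphisms compose correctly, because the maps $\kappa$ do. This proves Proposition \ref{necessary}, and with it, Theorem B.

\section{Sharpness}

In this section, we show that treeability is exactly what is needed in the Technical Theorem, and we prove Theorem C. We then show that orderings can interpret classes that trees cannot.

\subsection{The treeable case}

The next lemma is essentially from \cite{HK}. We include the short proof.

\begin{lem}
\label{lift}

If isomorphism on $K$ is Borel reducible to a treeable countable Borel equivalence relation, then $K$ has the cocycle property.

\end{lem}

\begin{proof}

Isomorphism on $K$ is Borel. Take $Y\subseteq K$ as in Theorem \ref{classes} (3). By Theorem \ref{treeable}, the isomorphism classes in $Y$ are the components of an acyclic Borel graph. Orient the edges using a Borel linear ordering of $Y$. By Theorem \ref{classes} (2), we can choose an isomorphism along each oriented edge, in a Borel way. Composing these maps and their inverses along the unique paths in the graph, we define $\iota$ on $Y$.

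By the Lusin-Novikov theorem, we can choose for each $\A\in K$ a copy $\A'\in Y$, in a Borel way. We can also choose isomorphisms $\theta_\A:\A\rightarrow\A'$. The maps $\theta_\B^{-1}\circ\iota_{\A',\B'}\circ\theta_\A$ witness the cocycle property for $K$.
\end{proof}

\begin{proof} [Proof of Theorem C]

Lemma \ref{lift} and Proposition \ref{positive} show that (1) implies (2). Clearly, (2) implies (3) and (4).

Assume (3) or (4). We may suppose that $E$ is the orbit relation of a Borel action of a non-trivial countable free group $F$ on a Borel set $X\subseteq 2^\omega$. Let $K$ consist of the copies of the structures $\A_x$, for $x\in X$. A structure is in $K$ iff its functions give a free transitive action of $F$ and its coloring is an equivariant map into $X$. So, $K$ is Borel. Sending a structure to the color of its first element reduces isomorphism on $K$ to $E$. By assumption, $K$ has a Borel embedding $\Phi$ in orderings or trees, with a uniform interpretation. The Technical Theorem, applied to $\M_x = \Phi(\A_x)$, shows that $E$ is treeable.
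\end{proof}

For example, isomorphism of torsion-free abelian groups of rank $1$ is Borel reducible to $E_0$, which is treeable. So, these groups are uniformly interpreted in their trees of tuples.

\subsection{Orderings are not interpretable in trees}

Theorem C does not distinguish between orderings and trees. However, the abelian quotients allowed by Lemma \ref{orderings} make a real difference.

\begin{prop}

Linear orderings are not interpretable in trees.

\end{prop}

\begin{proof}

Labeled orderings are interpretable in orderings. We replace a point with set of labels $S\subseteq\omega$ by $\eta+2+\sigma_S+3+\eta$, where $\sigma_S$ is the shuffle sum of blocks of size $1$ and of sizes $n+4$, for $n\in S$. So, it is enough to consider labeled orderings.

Let $\Gamma = SL_3(\mathbb{Z})$ and $X = 2^\Gamma$. The group $\Lambda = (\Gamma\times\Gamma)\rtimes\mathbb{Z}/2\mathbb{Z}$ has property (T). It acts on $X^2$, preserving the product measure, with the involution $s$ exchanging the coordinates. The subgroup $\Gamma\times\Gamma$ is ergodic. For $\bar{x} = (x_0,x_1)$, let
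\[\mathcal{O}_{\bar{x}} = \sum_{n\in\mathbb{Z}}(1+P_n).\]
Here the points $1$ have a special label, and $P_n$ is a copy of $\mathbb{Q}$ whose points are colored by the members of the orbit $\Gamma x_{n\bmod 2}$, each color occurring densely. We code colors by labels, as before. The isomorphism type of $\mathcal{O}_{\bar{x}}$ is $\Lambda$-invariant.

If orderings were interpretable in trees, there would be trees $\M_{\bar{x}}$, Borel in $\bar{x}$ and of $\Lambda$-invariant isomorphism type, and a single $I$ with $I(\M_{\bar{x}})\cong\mathcal{O}_{\bar{x}}$. In $I(\M_{\bar{x}})$, let $p_{\bar{x}}$ be the special point, followed by colors from $\Gamma x_0$, that is given by the first suitable tuple. The special points have order type $\mathbb{Z}$. For an isomorphism $f:\M_{\bar{x}}\rightarrow\M_{\bar{y}}$, let $c(f)\in\mathbb{Z}$ be the displacement from $I(f)(p_{\bar{x}})$ to $p_{\bar{y}}$ among them. This is additive under composition. By Lemma \ref{trees}, it vanishes on automorphisms. So, for $\bar{y} = \lambda\bar{x}$, it depends only on $\lambda$ and $\bar{x}$. We get a cocycle $c(\lambda,\bar{x})$, which is Borel because its graph is analytic.

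For almost all $\bar{x}$, the orbits $\Gamma x_0$ and $\Gamma x_1$ are disjoint. Then $c(\lambda,\bar{x})$ is even for $\lambda\in\Gamma\times\Gamma$, and $c(s,\bar{x})$ is odd. By Theorem \ref{Kazhdan} (2), $c(\lambda,\bar{x}) = b(\lambda\bar{x})-b(\bar{x})$ almost everywhere. The parity of $b$ is invariant under $\Gamma\times\Gamma$, so it is constant almost everywhere. But $s$ reverses it, a contradiction.
\end{proof}

\end{document}
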